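\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\bit}{\{0,1\}}

\title[Short Presentations for Direct Powers]{Commutativity Circuits and
Short Presentations for Direct Powers of Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that almost linearly many local relations can force $k$ idempotents
to commute. More precisely, there is a Boolean circuit with $k$ inputs and
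$k^{1+o(1)}$ gates which can be evaluated in a ring only on commuting
inputs, whereas a circuit of parity gates with this property needs
$\binom k2$ gates. We use the construction to present direct powers of a
finitely presented superperfect group $G$. Under a condition on one
centralizer, $G^n$ has a presentation of total length at most
$(\log n)^{1+o(1)}$, and this exponent is optimal when $G$ has a nontrivial
finite quotient. Without the condition we obtain the exponent $3/2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The study of generating sets for direct powers goes back to Hall
\cite{Hall}. Wiegold showed that the minimal number $d(G^n)$ of generators
of $G^n$ has order $\log n$ when $G$ is a nontrivial finite perfect group
\cite{Wiegold}, and the upper bound holds for all finitely generated perfect
groups \cite{WiegoldWilson}.

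Relations are harder to save than generators. The obvious presentation of
$G^n$ has a family of commutators for each pair of factors. By the K\"unneth
formula, $\Omega(n^2)$ relators are needed if $G$ is not perfect, and
$\Omega(n)$ are needed if $H_2(G,\Z)\neq0$. Thus a presentation of size
polynomial in $\log n$ can exist only when $G$ is \emph{superperfect}, that
is, when $H_1(G,\Z)=H_2(G,\Z)=0$.

The size of a presentation can be measured in several ways. One may count
its relators, but a single relator can be arbitrarily long. A stricter
measure is the \emph{length}, which is the number of generators plus the sum
of the lengths of the relators. We write $\ell(H)$ for the least length of a
presentation of $H$. If $G$ has a nontrivial finite quotient, then
$\ell(G^n)\geq d(G^n)=\Omega(\log n)$.

Much is known about short presentations. They were studied for general
finite groups by Babai, Goodman, Kantor, Luks and P\'alfy \cite{BGKLP}.
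Guralnick, Kantor, Kassabov and Lubotzky found presentations of length
$O(\log r+\log q)$ for the finite simple groups of Lie type of rank $r$ over
$\F_q$ other than ${}^2G_2(q)$ \cite{GKKL}. The closest work to ours is that
of Bridson \cite{Bridson}. For every finitely presented superperfect group
$G$, he gave a presentation of $G^n$ with $O(\log n)$ generators and
$O((\log n)^3)$ relators. He reduced the number of relators to $O(\log n)$
when some element of $G$ has infinite order in every nontrivial quotient, a
hypothesis which rules out nontrivial finite quotients.

There is, however, a natural barrier at the exponent $2$. A construction
which spends one relation on each pair of generators uses
$\Omega((\log n)^2)$ relations. For finite $p$-groups such quadratic
behaviour is unavoidable: by the Golod--Shafarevich inequality, a nontrivial
finite $p$-group $H$ needs more than $d(H)^2/4$ relations
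\cite{GolodShafarevich,Vinberg}. We therefore put the problem left open by
these bounds in the following strong form.

\begin{question}\label{question:main}
Let $G$ be a finitely presented superperfect group. Is
$\ell(G^n)\leq(\log n)^{1+o(1)}$?
\end{question}

We answer this question affirmatively for the groups satisfying the
following condition.
\begin{enumerate}[label=(C),leftmargin=2.6em]
\item There are an element $v\in G$ and a subgroup $U$ centralizing $v$ such
that each of $v$ and $[U,U]$ has normal closure $G$.
\end{enumerate}
For the remaining groups we pass the quadratic barrier, but we do not reach
the exponent $1$. The main step is to derive many commutation relations from
few. It combines two classical ideas, which we now recall.

The first is the strict convexity of Euclidean spheres. Behrend used it to
construct sets without three-term progressions \cite{Behrend}. Alon, Moitra
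and Sudakov grouped pairs of lattice points by their midpoints to cover
dense graphs by large induced matchings \cite{AMS}. In group theory, Bieri
and Strebel derived commutation relations by induction on the Euclidean
distance between lattice points \cite{BieriStrebel}.

The second is the incompatibility of linear structures in different
characteristics, familiar from the Fano and non-Fano configurations.
Dougherty, Freiling and Zeger exploited it to show that linear network codes
are insufficient \cite{DFZ}. We use sums modulo $2$ and modulo $3$ to obtain
all the commutation relations along a matching from logarithmically many.

The outcome is simplest to state for idempotents. A Boolean function of two
variables can be applied to two commuting idempotents of a ring, and the
result is again an idempotent. We say that a Boolean circuit, with two
arguments at each gate, \emph{can be evaluated} on $e_1,\ldots,e_k$ if the
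two arguments commute at every gate when the gates are computed in order.
All logarithms have base $2$.

\begin{theorem}\label{theorem:circuit}
There is an absolute constant $C$ with the following property. For every
$k\geq2$ there is a Boolean circuit with $k$ inputs and at most
$k\,2^{C\sqrt{\log k}}$ gates which can be evaluated on idempotents
$e_1,\ldots,e_k$ of a unital ring if and only if they commute pairwise.
\end{theorem}

A circuit of parity gates with this property has at least $\binom k2$ gates,
see Proposition~\ref{proposition:parity}. Replacing idempotents by
homomorphisms defined on $G\times G$ turns the construction into a group
presentation, and gives our second result.

\begin{theorem}\label{theorem:main}
Let $G$ be a finitely presented superperfect group, and let $n\geq4$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $G$ satisfies \textup{(C)}, then
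$\ell(G^n)=O_G\bigl(2^{C\sqrt{\log\log n}}\log n\bigr)$, where $C$ is an
absolute constant.
\item In general,
$\ell(G^n)=O_{G,\varepsilon}\bigl((\log n)^{3/2+\varepsilon}\bigr)$ for
every $\varepsilon>0$.
\end{enumerate}
In both cases the length of each relator is bounded in terms of $G$ alone.
\end{theorem}

In particular, $\ell(G^n)=(\log n)^{1+o(1)}$ when $G$ is the double cover of
$A_m$ with $m\geq8$, or $\SL(m,q)$ with $m\geq3$ and $q\geq5$, or the
Steinberg group $\operatorname{St}_m(\Z)$ with $m\geq5$. The group
$\SL(2,5)$ does not satisfy (C), and for it we prove only (ii).

Section~\ref{sec:preliminaries} sets up a common language for rings and
groups. Section~\ref{sec:circuit} contains the combinatorial construction
and the proof of Theorem~\ref{theorem:circuit}.
Theorem~\ref{theorem:main} is proved in Section~\ref{sec:powers}, and
Section~\ref{sec:examples} treats lower bounds and examples.

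\section{Preliminaries}\label{sec:preliminaries}

Throughout, $G$ is a finitely presented superperfect group, and index sets
are finite and nonempty. The powers $G^X$ are superperfect by the K\"unneth
formula. We use the following standard fact \cite[\S5]{Milnor}: if
$E\to K$ is a surjective homomorphism with central kernel, then every
homomorphism from a superperfect group to $K$ has exactly one lift to $E$.

\subsection{Splittings and compatibility}

We work in two settings at once. In the \emph{ring setting} we fix a unital
ring $R$, and an \emph{$X$-splitting} is a unital homomorphism $\Z^X\to R$.
In the \emph{group setting} we fix a homomorphism $\delta:G\to\Gamma$, and
an $X$-splitting is a homomorphism $\varphi:G^X\to\Gamma$ whose restriction
to the diagonal is $\delta$. In the latter case, $\varphi_x:G\to\Gamma$
denotes the restriction to the factor indexed by $x$.

A map $f:X\to Y$ induces pullback homomorphisms $f^*:\Z^Y\to\Z^X$ and
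$f^*:G^Y\to G^X$. The \emph{pushforward} of an $X$-splitting $\varphi$ is
the $Y$-splitting $f_*\varphi=\varphi\circ f^*$. A family of
$X_i$-splittings $\varphi_i$, $1\leq i\leq r$, is \emph{compatible} if its
members are pushforwards of a single splitting. Equivalently, there is an
$(X_1\times\cdots\times X_r)$-splitting whose pushforwards along the
projections are the $\varphi_i$. We call it the \emph{joint splitting}.

\begin{lemma}\label{lemma:unique}
The group $G^{X_1\times\cdots\times X_r}$ is generated by the pullbacks of
the groups $G^{X_i}$, and the analogous statement holds for the ring
$\Z^{X_1\times\cdots\times X_r}$. Hence the joint splitting of a compatible
family is unique.
\end{lemma}

\begin{proof}
By induction we may take $r=2$. Consider the element equal to $g$ on
$\{x\}\times X_2$ and the element equal to $h$ on $X_1\times\{y\}$, both
trivial elsewhere. Their commutator is $[g,h]$ at $(x,y)$ and is trivial
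elsewhere. As $G$ is perfect, these commutators generate
$G^{X_1\times X_2}$. For rings, multiply the two indicator functions.
\end{proof}

We often use uniqueness in the following form: the joint splitting of
$f_*\varphi$ and $g_*\varphi$ is $(f,g)_*\varphi$.

\subsection{A local criterion for compatibility}

Call the setting \emph{pairwise} if it is the ring setting, or if it is the
group setting and $G$ satisfies (C). The use of $H_2(G,\Z)=0$ to dispense
with relations in a direct power goes back to \cite{Bridson}.

\begin{lemma}\label{lemma:local}
A finite family of splittings is compatible if every subfamily with at most
three members is compatible. In a pairwise setting, subfamilies with two
members suffice.
\end{lemma}

\begin{proof}
In the ring setting, a family is compatible exactly when the images of its
members commute with each other, so there is nothing to prove.

In the group setting we use induction on the size of the family. Let it
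consist of an $X$-splitting $\varphi$ and of $Y_i$-splittings $\psi^i$,
$1\leq i\leq r$, where $r\geq1$. We may assume that the $\psi^i$ have a
joint splitting $\eta:G^Y\to\Gamma$, with $Y=\prod_iY_i$. Let $\chi^i$ be
the joint splitting of $\varphi$ and $\psi^i$. We claim that
\begin{equation}\label{eq:commute}
[\chi^i_{x,y}(G),\chi^j_{x',z}(G)]=1
\qquad(x\neq x',\ y\in Y_i,\ z\in Y_j).
\end{equation}
If $\varphi,\psi^i,\psi^j$ are compatible, then the two subgroups are the
images of subgroups of $G^{X\times Y_i\times Y_j}$ with disjoint supports,
and \eqref{eq:commute} follows.

Suppose instead that (C) holds. By pairwise compatibility, $\psi^j_z(v)$
centralizes $\varphi_x(U)$ and $\psi^i_y(U)$. Since
$[\varphi_x(u),\psi^i_y(u')]=\chi^i_{x,y}([u,u'])$, it centralizes
$\chi^i_{x,y}([U,U])$. So does $\varphi_{x'}(g)$ for every $g\in G$, and
therefore so does
\[
[\psi^j_z(v),\varphi_{x'}(g)]=\chi^j_{x',z}([v,g]).
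\]
The commutators $[v,g]$ generate a normal subgroup of $G$. The quotient is
perfect and is normally generated by a central element, so it is trivial.
Thus $\chi^j_{x',z}(G)$ centralizes $\chi^i_{x,y}([U,U])$. Now conjugate by
$\varphi_x(g)$. This fixes $\chi^j_{x',z}(G)$ pointwise and sends
$\chi^i_{x,y}(h)$ to $\chi^i_{x,y}(g^{-1}hg)$. As $[U,U]$ has normal closure
$G$, we obtain \eqref{eq:commute}.

For $x\in X$, let $K_x$ be generated by all the subgroups
$\chi^i_{x,y}(G)$, and let $K$ be generated by the $K_x$. By
\eqref{eq:commute}, multiplication is a surjective homomorphism
$\prod_xK_x\to K$. Its kernel is central: if $\prod_xk_x=1$, then $k_x$ lies
in the subgroup generated by the $K_{x'}$ with $x'\neq x$, and so
centralizes $K_x$.

We have $\psi^i_y(g)=\prod_x\chi^i_{x,y}(g)\in K$, so $\eta$ takes values in
$K$ by Lemma~\ref{lemma:unique}. Hence $\eta$ lifts to a homomorphism
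$(\eta^x)_x:G^Y\to\prod_xK_x$. The restriction of this lift to the diagonal
is a lift of $\delta$. So is $g\mapsto(\varphi_x(g))_x$, because
$\varphi_x(g)=\prod_y\chi^1_{x,y}(g)\in K_x$. By uniqueness of lifts,
$\eta^x$ restricts to $\varphi_x$ on the diagonal. The homomorphism
\[
G^{X\times Y}=(G^Y)^X\longrightarrow\Gamma,
\qquad
(h_x)_x\longmapsto\prod_x\eta^x(h_x),
\]
is therefore a splitting with pushforwards $\varphi$ and $\eta$.
\end{proof}

\begin{corollary}\label{corollary:closure}
Let $r=3$, or let $r=2$ and the setting be pairwise. Let
$\chi_1,\ldots,\chi_r$ be splittings of which any $r-1$ are compatible. Call
a tuple $(f_1,\ldots,f_r)$ of maps on their index sets \emph{good} if the
splittings $(f_i)_*\chi_i$ are compatible. If $(f,f_2,\ldots,f_r)$ and
$(f',f_2,\ldots,f_r)$ are good, then so is $(F(f,f'),f_2,\ldots,f_r)$ for
every map $F$. The same holds in the other positions, and a tuple with a
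constant entry is good.
\end{corollary}

\begin{proof}
Any $r$ of the splittings
$f_*\chi_1,f'_*\chi_1,(f_2)_*\chi_2,\ldots,(f_r)_*\chi_r$ are compatible. By
Lemma~\ref{lemma:local}, all of them are. The joint splitting of the first
two is $(f,f')_*\chi_1$, and we push it forward along $F$. The pushforward
along a constant map does not depend on the splitting, which gives the last
assertion.
\end{proof}

\subsection{Schemes and their realizations}

A \emph{scheme} is a Boolean circuit together with a list of \emph{tests}.
Each wire of the circuit is an input or is the output $F(w,w')$ of a gate,
where $w,w'$ are earlier wires, possibly equal, and $F:\bit^2\to\bit$ is
arbitrary. Each test is a list of at most five wires. The \emph{size} of a
scheme is the number of its wires and tests.

A \emph{realization} assigns a $\bit$-splitting $\varphi^w$ to every wire
$w$, subject to two conditions. At a gate $F(w,w')$, the splittings
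$\varphi^w,\varphi^{w'}$ are compatible, and the output is assigned the
pushforward of their joint splitting along $F$. At a test, the splittings of
the listed wires are compatible.

A \emph{block} is a list of wires. Repetitions are allowed, so a block can
be padded to any greater length. It is \emph{coherent} in a realization if
its splittings are compatible. Suppose that a block is coherent with joint
splitting $\chi$, and that a wire $w$ is computed from this block by a
sequence of gates. Induction and Lemma~\ref{lemma:unique} give
\begin{equation}\label{eq:wire}
\varphi^w=f_*\chi,
\end{equation}
where $f$ is the Boolean function computed by those gates.

We encode an element of $\F_3$ by two bits, using a fixed injection
$e:\F_3\to\F_2^2$. An addition in $\F_3$ then costs boundedly many gates.
Since $e$ has a left inverse, encoding does not affect compatibility.

\section{Biadditive relations and the commutativity circuit}
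\label{sec:circuit}

Let $A$ be a vector space over $\F_2$ and $B$ a vector space over $\F_3$. A
relation $\sim$ between $A$ and $B$ is \emph{biadditive} if
$\{a\mid a\sim b\}$ is a subspace for every $b\in B$, and
$\{b\mid a\sim b\}$ is a subspace for every $a\in A$. For families $(a_p)$
in $A$ and $(b_p)$ in $B$, and a set $I$ of indices, put
\[
a(I)=\sum_{p\in I}a_p,\qquad b(I)=\sum_{p\in I}b_p.
\]
We first show how to obtain the relations along one matching. We then
arrange all pairs of indices into few matchings, and finally translate the
result into a circuit.

\subsection{Relations along a matching}

\begin{lemma}\label{lemma:matching}
Let $\iota:P\to\F_2^r\setminus\{0\}$ be injective, and for $\xi\in\F_2^r$
put $P_\xi=\{p\in P\mid\xi\cdot\iota(p)=1\}$. Let $\sim$ be biadditive.
Suppose that $a_p\sim b_q$ for all distinct $p,q\in P$, and that
$a(P_\xi)\sim b(P)$ for all $\xi$ in a basis of $\F_2^r$. Then $a_q\sim b_q$
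for every $q\in P$.
\end{lemma}

\begin{proof}
The first hypothesis gives $a(I)\sim b(J)$ whenever $I$ and $J$ are
disjoint. The map $\xi\mapsto a(P_\xi)$ is $\F_2$-linear, so
$a(P_\xi)\sim b(P)$ for every $\xi$. Subtracting $b(P\setminus P_\xi)$ gives
$a(P_\xi)\sim b(P_\xi)$. Adding $a(P\setminus P_\xi)$ then gives
\[
a(P)\sim b(P_\xi)\qquad(\xi\in\F_2^r).
\]
As $-2=1$ in $\F_3$, we have
$b(P_\xi)=\sum_p\bigl((-1)^{\xi\cdot\iota(p)}-1\bigr)b_p$. Since $\iota$ is
injective and $\iota(q)\neq0$, orthogonality of characters yields
\[
\sum_{\xi\in\F_2^r}(-1)^{\xi\cdot\iota(q)}\,b(P_\xi)=2^rb_q.
\]
The scalar $2^r$ is nonzero in $\F_3$, so $a(P)\sim b_q$. It remains to
subtract $a(P\setminus\{q\})$.
\end{proof}

\subsection{Ordering the matchings by distance}

\begin{proposition}\label{proposition:core}
For every $m\geq2$ there are $s(m)\leq m\,2^{O(\sqrt{\log m})}$ pairs
$(I_t,J_t)$ of subsets of $\{1,\ldots,m\}$ with the following property. If
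$\sim$ is biadditive and $a(I_t)\sim b(J_t)$ for all $t$, then $a_i\sim b_j$
for all $i,j$. Moreover, all the sums $a(I_t)$ and $b(J_t)$ can be computed
with $m\,2^{O(\sqrt{\log m})}$ additions in total.
\end{proposition}

\begin{proof}
Put $d=\lceil\sqrt{\log m}\,\rceil$, $L=\lceil m^{1/d}\rceil$ and
$D=\{0,\ldots,L-1\}$. Then $L\leq2^d$ and $m\leq L^d\leq2^dm$. Identify
$\{1,\ldots,m\}$ with a subset of $D^d$, and put $a_p=0$ and $b_p=0$ at the
remaining points. Fix an injection $\iota:D^d\to\F_2^r\setminus\{0\}$ with
$r=O(\log m)$.

For $\sigma\in\{0,\ldots,2L-2\}^d$ and an integer $0\leq\rho<dL^2$, let
\[
P(\sigma,\rho)=
\{p\in D^d\mid\sigma-p\in D^d,\ |2p-\sigma|^2=\rho\},
\]
where $|\cdot|$ is the Euclidean norm. This set is stable under
$p\mapsto\sigma-p$. Our pairs are
$\bigl(P(\sigma,\rho)_\xi,P(\sigma,\rho)\bigr)$, where $\xi$ runs through
the standard basis of $\F_2^r$, with the points outside $\{1,\ldots,m\}$
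deleted. Their number is at most $r(2L)^ddL^2\leq m\,2^{O(d)}$.

We prove $a_p\sim b_q$ by induction on $\rho=|p-q|^2$. Let $\sigma=p+q$ and
$P=P(\sigma,\rho)$, so that $p\in P$. If $p',p''\in P$ are distinct, the
parallelogram law applied to $2p'-\sigma$ and $2p''-\sigma$ gives
\[
|p'-(\sigma-p'')|^2=\rho-|p'-p''|^2<\rho.
\]
Hence $a_{p'}\sim b_{\sigma-p''}$ by induction. When $\rho=0$, the set $P$
has one point and this step is vacuous. Lemma~\ref{lemma:matching} now
applies to the families $(a_{p'})_{p'\in P}$ and
$(b_{\sigma-p'})_{p'\in P}$, and gives $a_p\sim b_{\sigma-p}=b_q$.

It remains to compute the sums. Let $(c_p)_{p\in D^d}$ be a family in an
abelian group. For $0\leq i\leq d$, let
$S_i(\sigma_1,\ldots,\sigma_i;p_{i+1},\ldots,p_d;\rho)$ be the sum of $c_p$
over all $(p_1,\ldots,p_i)\in D^i$ satisfying
\[
\sigma_j-p_j\in D\quad(j\leq i),
\qquad
\sum_{j\leq i}(2p_j-\sigma_j)^2=\rho.
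\]
Each value of $S_0$ is some $c_p$ or zero. Grouping the terms by $p_i$
expresses each value of $S_i$ as a sum of at most $L$ values of $S_{i-1}$.
Each $S_i$ has at most $(2L)^ddL^2$ arguments. Thus all the sums
$S_d(\sigma;\rho)=\sum_{p\in P(\sigma,\rho)}c_p$ are obtained with at most
$d^2L^3(2L)^d\leq m\,2^{O(d)}$ additions. Apply this once to $c_p=b_p$, and
once to $c_p=(\xi\cdot\iota(p))a_p$ for each of the $r$ basis vectors $\xi$.
\end{proof}

\subsection{Construction of the circuit}

\begin{theorem}\label{theorem:pairwise}
For every $k\geq2$ there is a scheme with $k$ inputs and size at most
$k\,2^{O(\sqrt{\log k})}$ whose inputs are coherent in every realization in
a pairwise setting.
\end{theorem}

\begin{proof}
Consider first two blocks of $m\geq2$ wires each. Let $A$ be the space of
maps $\bit^m\to\F_2$ and $B$ the space of maps $\bit^m\to\F_3$, and let
$a_i\in A$ and $b_j\in B$ be the coordinate functions. Add gates computing
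the $a(I_t)$ from the first block and the $b(J_t)$ from the second. For each
$t$, add a test on the three wires carrying $a(I_t)$ and $b(J_t)$. This adds
at most $m\,2^{O(\sqrt{\log m})}$ to the size.

Suppose that both blocks are coherent in a realization, with joint
splittings $\chi_1$ and $\chi_2$. By Corollary~\ref{corollary:closure},
goodness of $(a,b)$ is a biadditive relation between $A$ and $B$. By
\eqref{eq:wire}, the tests say that each $(a(I_t),b(J_t))$ is good.
Proposition~\ref{proposition:core} shows that each $(a_i,b_j)$ is good.
Hence the union of the two blocks is coherent by Lemma~\ref{lemma:local}.

Now merge the $k$ inputs along a balanced binary tree, padding blocks where
necessary, and attach the above gates and tests at every merge. For each
$i\geq0$ with $2^i<k$ there are at most $k/2^i$ merges at level $i$, each
involving blocks of at most $2^i$ wires. Induction up the tree shows that
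the inputs are coherent. There are $O(\log k)$ levels, so the size is as
claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:circuit}]
In the ring setting, a $\bit$-splitting is determined by the image of the
indicator function of $\{1\}$, which is an arbitrary idempotent.
Compatibility means commutation. Take the scheme of
Theorem~\ref{theorem:pairwise}, and replace each test by one extra gate for
each pair of its wires. An evaluation of the resulting circuit gives a
realization of the scheme, so its inputs commute. Conversely, commuting
inputs generate a commutative ring, in which every circuit can be evaluated.
\end{proof}

\section{Presentations of direct powers}\label{sec:powers}

In this section we pass from schemes to presentations, which proves the
first part of Theorem~\ref{theorem:main}. We then build a larger scheme that
does not require (C).

\subsection{The group of a scheme}

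\begin{proposition}\label{proposition:presentation}
Suppose that a scheme with $k$ inputs and size $N$ has coherent inputs in
every realization in a group setting for $G$. Then, for $1\leq n\leq2^k$,
the group $G^n$ has a presentation with $O_G(N)$ generators and $O_G(N)$
relators, each of length $O_G(1)$.
\end{proposition}

\begin{proof}
Fix finite presentations of $G$ and of $G^{\bit^j}$ for $1\leq j\leq5$. Form
the free product of one copy of $G$, a copy of $G^{\bit}$ for each wire, a
copy of $G^{\bit^2}$ for each gate, and a copy of $G^{\bit^j}$ for each test
on $j$ wires. Impose the following identifications, generator by generator.
\begin{enumerate}[label=(\alph*),leftmargin=2.2em]
\item The copy of $G$ is identified with the diagonal of the group of each
wire.
\item The group of each argument of a gate or test is identified with its
pullback, along the corresponding projection, to the group of that gate or
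test.
\item The group of the output of a gate $F$ is identified with its pullback
along $F$ to the group of that gate.
\end{enumerate}
Only finitely many different pullback maps occur. Hence the resulting group
$\Gamma$ has a presentation of the required size.

Let $\delta:G\to\Gamma$ and $\varphi^w:G^{\bit}\to\Gamma$ be the natural
maps. By construction the $\varphi^w$ form a realization. So the inputs have
a joint splitting $\chi:G^\Omega\to\Gamma$, where $\Omega=\bit^k$. By
\eqref{eq:wire}, $\varphi^w=(f_w)_*\chi$, where $f_w:\Omega\to\bit$ is the
function computed at $w$. The groups of the wires generate $\Gamma$ by
Lemma~\ref{lemma:unique}, so $\chi$ is surjective.

In the other direction, map $G$ diagonally to $G^\Omega$, and map the group
of each wire, gate and test to $G^\Omega$ by pulling back along the
corresponding tuple of functions $f_w$. These maps respect (a)--(c), and so
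define a homomorphism $\pi:\Gamma\to G^\Omega$. The composite $\pi\chi$
fixes the pullbacks along the $k$ coordinates pointwise. It is therefore the
identity, by Lemma~\ref{lemma:unique}, and $\chi$ is an isomorphism.

Finally, read the points of $\Omega$ as the integers $0,\ldots,2^k-1$, and
let $T=\{x\in\Omega\mid x\geq n\}$. Before forming $\Gamma$, add $O(k)$
gates so that some wire $w$ computes the indicator function of $T$. Under
$\pi$, the subgroup $\varphi^w_1(G)$ becomes the diagonal of $G^T$. Its
normal closure is $G^T$, because $G$ is perfect. Killing its generators adds
boundedly many relators of bounded length and leaves
$G^{\Omega\setminus T}\cong G^n$.
\end{proof}

Taking $k=\lceil\log n\rceil$ in Theorem~\ref{theorem:pairwise} proves
Theorem~\ref{theorem:main}(i).

\subsection{Removing the centralizer condition}

Without (C), Lemma~\ref{lemma:local} requires triples. We handle them by
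three successive applications of Proposition~\ref{proposition:core}. Fix
$\varepsilon>0$.

\begin{lemma}\label{lemma:triple}
Given three blocks of $m$ wires each, one can add
$O_\varepsilon(m^{3/2+\varepsilon})$ gates and tests with the following
effect. In any realization in which the union of any two of the blocks is
coherent, the union of all three is coherent.
\end{lemma}

\begin{proof}
After padding, assume that $m=\mu^2$ with $\mu\geq2$. Arrange the blocks as
$\mu\times\mu$ arrays $x,y,z$. Regard the rows $x_i$ as functions with
values in $\F_2^\mu$, and the rows $y_i,z_i$ as functions with values in
$\F_3^\mu$. Let $(I_t,J_t)$ be the $s=s(\mu)$ pairs of
Proposition~\ref{proposition:core}. Add gates computing the vectors
\[
x^t=\sum_{i\in I_t}x_i,\qquad
y^t=\sum_{i\in J_t}y_i,\qquad
z^t=\sum_{i\in J_t}z_i,
\]
and, from their entries, the functions
\[
\alpha_{tt'}=\sum_{j\in I_{t'}}x^t_j\in\F_2,\qquad
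\beta_{tt''}=\sum_{j\in I_{t''}}e(y^t_j)\in\F_2^2,\qquad
\gamma_{t't''}=\sum_{j\in J_{t''}}z^{t'}_j\in\F_3.
\]
For all $t,t',t''$, add a test on the five wires carrying $\alpha_{tt'}$,
$\beta_{tt''}$ and $\gamma_{t't''}$. The cost is
$O(s\mu^2+s^2\mu+s^3)=O_\varepsilon(m^{3/2+\varepsilon})$.

Consider a realization as in the statement, and apply
Corollary~\ref{corollary:closure} to the joint splittings of the three
blocks. With one entry fixed, goodness is biadditive in the other two.
Moreover, functions which are good in one position, with the other entries
fixed, can be combined into a vector.

First fix $t,t'$ and the entry $\alpha_{tt'}$. The tests and
Proposition~\ref{proposition:core} show that
$(\alpha_{tt'},e(y^t_j),z^{t'}_{j'})$ is good for all $j,j'$. Hence
$(\alpha_{tt'},y^t,z^{t'})$ is good. Next fix $t$ and the entry $y^t$, and
apply the proposition to the families $(x^t_j)_j$ and $(z_i)_i$. We find
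that $(x^t,y^t,z)$ is good. Finally fix the entry $z$, and apply the
proposition to $(x_i)_i$ and $(y_i)_i$. It follows that $(x,y,z)$ is good.
\end{proof}

\begin{lemma}\label{lemma:pair}
Given two blocks of $m$ wires each, one can add
$O_\varepsilon(m^{3/2+\varepsilon})$ gates and tests so that their union is
coherent in any realization in which both blocks are coherent.
\end{lemma}

\begin{proof}
Fix an integer $q>3$ with $s(q)(3/q)^{3/2}\leq1/2$. We use induction on $m$.
If $m\leq2q$, test all triples of wires and use Lemma~\ref{lemma:local}.

Otherwise put $\mu=\lceil m/q\rceil$, so that $2\mu\leq3m/q<m$. After
padding, cut each block into $q$ pieces of $\mu$ wires. Regard the pieces of
the first block as functions $a_1,\ldots,a_q$ with values in $\F_2^\mu$, and
those of the second as functions $b_1,\ldots,b_q$ with values in $\F_3^\mu$.
Let $A$ and $B$ be their spans, which have at most $2^q$ and $3^q$ elements.
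Using $O(m)$ gates, compute each element of $A$ from the first block and
each element of $B$ from the second, as a block of $2\mu$ wires. Attach the
construction of Lemma~\ref{lemma:triple} to every triple of these new
blocks. Attach the construction given by induction to each of the $s(q)$
pairs $(a(I_t),b(J_t))$.

Consider a realization in which the two original blocks are coherent. By
\eqref{eq:wire}, any union of new blocks from $A$ is coherent, and likewise
for $B$. Write $a\sim b$ if the union of the blocks of $a$ and $b$ is
coherent. Suppose that $a\sim b$ and $a'\sim b$. By
Lemma~\ref{lemma:triple}, the union of the blocks of $a,a',b$ is coherent.
The splitting of $a+a'$ is a pushforward of the joint splitting of $a$ and
$a'$, by \eqref{eq:wire} and Lemma~\ref{lemma:unique}. Hence $a+a'\sim b$.
The same argument applies on the other side, and zero is related to
everything. Thus $\sim$ is biadditive.

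By induction, $a(I_t)\sim b(J_t)$ for all $t$, so $a_i\sim b_j$ for all
$i,j$. Lemma~\ref{lemma:triple} now shows that the union of any three pieces
is coherent. By Lemma~\ref{lemma:local}, the union of all the pieces is
coherent.

The cost $N(m)$ of the construction satisfies
\[
N(m)\leq s(q)N(2\mu)+O_\varepsilon(m^{3/2+\varepsilon}).
\]
Since $s(q)(2\mu)^{3/2+\varepsilon}\leq\frac12m^{3/2+\varepsilon}$, the
required bound follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}\textup{(ii)}]
Merge $k=\lceil\log n\rceil$ inputs along a binary tree as in
Theorem~\ref{theorem:pairwise}, using Lemma~\ref{lemma:pair} at each merge.
The inputs are coherent in every realization, and the size is
\[
O_\varepsilon\Bigl(\sum_{2^i<k}\frac{k}{2^i}\,2^{i(3/2+\varepsilon)}\Bigr)
=O_\varepsilon(k^{3/2+\varepsilon}).
\]
Now apply Proposition~\ref{proposition:presentation}.
\end{proof}

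\section{Consequences and examples}\label{sec:examples}

We first show that the exponent in Theorem~\ref{theorem:main}(i) cannot be
lowered, and check (C) for the groups named in the introduction. We then
explain why parity gates alone cannot give Theorem~\ref{theorem:circuit}.

\subsection{Groups for which the exponent is determined}

\begin{corollary}\label{corollary:exponent}
If $G$ satisfies \textup{(C)} and has a nontrivial finite quotient, then
\[
\lim_{n\to\infty}\frac{\log\ell(G^n)}{\log\log n}=1.
\]
\end{corollary}

\begin{proof}
Let $Q$ be a nontrivial finite quotient. The projections give $n$ distinct
homomorphisms $G^n\to Q$, so $n\leq|Q|^{d(G^n)}$. Therefore
$\ell(G^n)\geq\log n/\log|Q|$. The upper bound is
Theorem~\ref{theorem:main}(i).
\end{proof}

\begin{example}
Let $G$ be the universal central extension of a nonabelian finite simple
group. It is superperfect, and every noncentral element has normal closure
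$G$. Suppose that $G$ has a nonabelian Sylow $p$-subgroup $U$ for some prime
$p$ not dividing $|Z(G)|$. Then (C) holds for any $v\neq1$ in the centre of
$U$. This covers $\SL(m,q)$ for $m\geq3$ and $q\geq5$, with $p$ the defining
characteristic.

For the double cover of $A_m$ with $m\geq8$, let $v$ be the unique lift of
order $3$ of a $3$-cycle, and let $U$ be the preimage of the alternating
group on the other $m-3$ points. Uniqueness of the lift shows that $U$
centralizes $v$, and $[U,U]$ is not central.

The group $\operatorname{St}_m(\Z)$ is finitely presented and superperfect
for $m\geq5$ \cite[\S\S5, 10]{Milnor}, and it maps onto $\SL(m,2)$. Here we
take $U=\langle x_{12}(1),x_{23}(1)\rangle$ and $v=x_{13}(1)\in[U,U]$.
\end{example}

\begin{remark}
In $\SL(2,5)$, the centralizer of every noncentral element is abelian, so
(C) fails. For this group our results place $\ell(G^n)$ between
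$\Omega(\log n)$ and $(\log n)^{3/2+o(1)}$, and we leave
Question~\ref{question:main} open. We also do not know whether the factor
$2^{C\sqrt{\log\log n}}$ can be removed when (C) holds.
\end{remark}

\subsection{Circuits of parity gates}

The following bound is a form of the standard count of commutator relations
in a $2$-group.

\begin{proposition}\label{proposition:parity}
A circuit with $k$ inputs and fewer than $\binom k2$ gates, each of which is
addition modulo $2$, can be evaluated on some idempotent complex matrices
that do not all commute.
\end{proposition}

\begin{proof}
Each wire computes a linear form in the inputs, which we regard as a vector
in $\F_2^k$. The alternating bilinear forms on $\F_2^k$ make up a space of
dimension $\binom k2$. Hence some nonzero alternating form
$\omega=(\omega_{ij})$ vanishes on the pair of arguments of every gate. On
the complex vector space with basis $(u_x)_{x\in\F_2^k}$, define
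\[
T_iu_x=(-1)^{\sum_{j<i}\omega_{ij}x_j}\,u_{x+\epsilon_i},
\]
where $\epsilon_i$ is the $i$-th standard basis vector. Then $T_i^2=1$ and
$T_iT_j=(-1)^{\omega_{ij}}T_jT_i$. Take the inputs $e_i=(1-T_i)/2$. Addition
modulo $2$ of commuting idempotents corresponds to multiplication of the
associated involutions. By induction, the involution at each wire is, up to
sign, the product of the $T_i$ occurring in its linear form. The two
arguments of every gate therefore commute, by the choice of $\omega$. As
$\omega\neq0$, some two inputs do not commute.
\end{proof}

\begin{example}
The saving from two characteristics is already visible for $m=3$. In any
group, let $a_1,a_2,a_3$ be commuting involutions and let $b_1,b_2,b_3$ be
commuting elements of order $3$. Commutation is a biadditive relation
between the subgroups they generate. Apply Lemma~\ref{lemma:matching} with
the labels $(1,0)$, $(0,1)$ and $(1,1)$. It shows that the eight relations
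\[
[a_i,b_j]=1\quad(i\neq j),\qquad
[a_1a_3,b_1b_2b_3]=[a_2a_3,b_1b_2b_3]=1
\]
imply all nine relations $[a_i,b_j]=1$.
\end{example}

\end{document}
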